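\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof}\quad}{\hfill$\Box$\par\medskip}
\def\ot{\otimes}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\la{\lambda}
\def\ka{\kappa}
\def\om{\omega}
\def\bk{{\bf k}}
\def\bl{{\bf l}}
\def\cL{{\cal L}}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\cW{{\cal W}}
\def\HH{\widehat H}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\ch{{\rm ch}\,}
\def\id{{\rm id}}

\title{Line bundles over arbitrary quantum orbits\\
via higher Cayley-Hamilton identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gurevich and Saponov used the Cayley-Hamilton identity to construct
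projective modules over quantum orbits, that is, over central quotients
of the reflection equation algebra of an even Hecke symmetry. Their
theorem concerns the fundamental representation and requires the roots of
the Cayley-Hamilton polynomial to be distinct. We treat all orbits and
all Young diagrams. The module attached to a point of the spectrum is
non-trivial iff this point comes from a weight of the diagram, and it is
then projective iff that weight is unique. In the projective case it has
the same multiplicities as its classical counterpart. We also classify
the covariant bundles over every orbit, compute their Grothendieck group,
and show that the construction yields all covariant line bundles up to a
twist by the determinant. Along the way we prove two conjectures of
Gurevich and Saponov, on the center of the algebra and on the higher
Cayley-Hamilton identities.
\end{abstract}

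\section{Introduction}

Fix $\mu=(\mu_1,\dots,\mu_p)\in\C^p$ and let $L$ run over the $p\times p$
matrices with characteristic polynomial $\prod_i(u-\mu_i)$. If the $\mu_i$
are distinct, these matrices form one orbit of $GL(p)$, and the cokernels
of the $L-\mu_i$ are line bundles on it. Tensor products give a line bundle
for every weight $\bk\in\Z^p$. By Frobenius reciprocity, a simple
$GL(p)$-module $U$ occurs in its space of sections with multiplicity
$U[\bk]$, the dimension of the weight space. If $\mu_i$ is a multiple
root, the corank of $L-\mu_i$ jumps and the cokernel is not a bundle.

Gurevich and Saponov \cite{GS1} carried this construction over to the
reflection equation (RE) algebra $\cL$ of an even Hecke symmetry $R$ of rank
$p$ on a space $V$. The generating matrix $L$ satisfies a Cayley-Hamilton
(CH) identity of degree $p$ with central coefficients \cite{GPS}. Fixing
its roots $\mu_i$ gives a quotient $A_\mu$ of $\cL$, called a quantum
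orbit. Theorem 1 of \cite{GS1} says that, for pairwise distinct $\mu_i$,
the cokernel of $L-\nu$ on $V\ot A_\mu$ is non-trivial iff $\nu$ is one of
the $\mu_i$. It is then projective, and it is a flat deformation of the
classical module if $R$ is quasiclassical, i.e., comes from $U_q(sl(n))$.

Multiple roots are excluded in that theorem. For non-quasiclassical $R$ it
is also assumed in \cite{GS1}, as a conjecture, that the coefficients of
the CH identity generate the center of $\cL$. The ``derived'' bundles,
which live in tensor powers of $V$, need higher CH identities. For
symmetric powers these were proved in \cite{GS2} when $p=2$ and
conjectured for all $p$ (Conjecture 19 there). The center is known for the
standard symmetries and their super-analogues, see \cite{JW,LLZ}. For a
recent use of the projective modules of \cite{GS1} see \cite{GRS}.

We settle these questions for all even Hecke symmetries. Put
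$\phi(x)=q^2x-q\hbar$, where $q$ and $\hbar$ are the parameters of $\cL$.
To a weight $\bk\in\Z_{\ge0}^p$ attach the multiset
\begin{equation}\label{string}
\mu^{\bk}=\{\phi^j(\mu_i):\ 1\le i\le p,\ 0\le j<k_i\},
\end{equation}
where $\phi^j$ is the $j$-th iterate. For a partition $\la$ of $m$ and a
multiset $\nu$ of $m$ numbers we consider a quotient $E_\la(\mu,\nu)$ of
$V_\la\ot A_\mu$, which for $m=1$ is the module of \cite{GS1}. Our main
result (Theorem \ref{main}) holds for every $\mu$:
\begin{quote}
{\em $E_\la(\mu,\nu)$ is non-trivial iff $\nu=\mu^{\bk}$ for some weight
$\bk$ of $V_\la$. It is then projective iff there is only one such $\bk$,
and in that case it has the classical multiplicities.}
\end{quote}
Thus the cokernel of $L-\nu$ is non-trivial iff $\nu$ is a root, and it is
then projective iff this one root is simple. For $m>1$ projectivity can
fail even when all roots are distinct.

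We then classify all covariant bundles over $A_\mu$ (Theorem
\ref{class}). Their Grothendieck group is
$\Z[z_1^{\pm1},\dots,z_p^{\pm1}]^{W_\mu}$, where $W_\mu\subset S_p$ is the
stabilizer of $\mu$. A line bundle of weight $\bk$ exists iff
$k_i-k_j\le d$ whenever $\mu_j=\phi^d(\mu_i)$ with $d\ge0$. It is then
unique, and up to a twist it is one of the $E_\la(\mu,\nu)$. The two
conjectures mentioned above are Theorem \ref{center} and Corollary
\ref{sym}.

The closest earlier results concern the standard symmetries. For
$U(gl(n))$, the central characters occurring in $V_\la\ot A_\mu$ go back
to Kostant \cite{K2}. Covariant bundles there correspond to the projective
functors classified by Bernstein and Gelfand \cite{BG}, whose theory was
developed further by Soergel \cite{So}. We claim no novelty in that case.
For the standard quantum groups, semisimple orbits and bundles on them
were quantized by Donin and Mudrov \cite{DM,Mu}. The treatment of bundles
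in these works uses highest weight modules. Our proofs do not need a
triangular decomposition. They apply equally to non-quasiclassical $R$, to
multiple roots, and to the orbits where some $\mu_i$ are fixed by $\phi$
(for $\hbar=0$, those with zero quantum determinant).

Several tools are borrowed. The action of the affine Hecke algebra is the
usual one \cite{AS,OR}. Proposition \ref{interp} follows the vanishing
argument for Capelli elements \cite{Ok}. The use of one multiplicity space
to test projectivity is modelled on Soergel's functor \cite{So}. The
Appendix adapts an argument of Tanisaki \cite{T} and Garsia and Procesi
\cite{GP}, and the last section uses Zelevinsky's multisegments \cite{Ze}.

Section 2 describes the center of $\cL$, and Section 3 contains the
higher CH identities. In Section 4 we compute the spaces of covariant
matrices. The main theorem is proved in Section 5 and the classification
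in Section 6. The Appendix contains a dimension estimate used in
Section 4.

\section{Reflection equation algebra and its center}

The ground field is $\C$. We assume that either $q\ne0$ is not a root of
unity and $\hbar$ is arbitrary, or $q=1$ and $\hbar\ne0$. Then every orbit
of $\phi$ in $\C$ is infinite, except for the fixed point $o=\hbar/\gamma$
when $q\neq 1$. Here $\gamma=q-q^{-1}$.

Let $R\in\End(V^{\ot2})$ satisfy the braid relation and $R^2=\id+\gamma R$.
The operators $R_a=R_{a,a+1}$ give an action of the Hecke algebra $H_m$ on
$V^{\ot m}$. We suppose $R$ to be even of rank $p$: the skewsymmetrizer
$\pi_-$ of $V^{\ot p}$ has rank one, and that of $V^{\ot(p+1)}$ is zero.
As in \cite{GS1}, $R$ is closed: the matrix $R^{ab}_{cd}$ with rows
$(a,c)$ and columns $(b,d)$ is invertible. The braiding
$W\ot U\to U\ot W$ of two tensor powers of $V$ is closed in the same
sense, since its regrouped matrix is a product of regrouped copies of $R$.

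The algebra $\cL$ is generated by the entries of a matrix $L$ subject to
\begin{equation}\label{RE}
R_1L_1R_1L_1-L_1R_1L_1R_1=\hbar(R_1L_1-L_1R_1).
\end{equation}
This covers the three algebras ${\cal L}_q(R)$, ${\cal L}_{q,\hbar}(R)$ and
$U(gl(n)_\hbar)$ of \cite{GS1}. Let $\cL_d$ be the span of the products of
at most $d$ generators.

Let $\cT$ be the Hopf envelope of the RTT bialgebra, whose relation is
$R_1T_1T_2=T_1T_2R_1$. A finite dimensional corepresentation $U$ is given
by a matrix $T_U$, and $T_{U\ot W}=T_UT_W$. We use the following results of
Gurevich and Ph\`ung H\^o Hai \cite{G,H}.
\begin{itemize}
\item $\cT$ is cosemisimple. Its simple corepresentations $V_\la$ are
labelled by the dominant weights of $GL(p)$, with the same rules for
tensor products and duals as for $GL(p)$. The $V_{(r^p)}$ are
one-dimensional.
\item $\End_\cT(V^{\ot m})$ is the image of $H_m$. If $\pi_\la\in H_m$ is a
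primitive idempotent of type $\la$, then $\pi_\la V^{\ot m}=V_\la$ when
$\la$ has at most $p$ parts, and it is zero otherwise.
\end{itemize}
All partitions below have at most $p$ parts. We write $U[\bk]$ for the
multiplicity of the weight $\bk$ in the $GL(p)$-module corresponding to
$U$, and $K_{\la\bk}=V_\la[\bk]$. We say that a statement holds for
{\em deep} partitions $\ka$ if it holds whenever all
$\ka_i-\ka_{i+1}$ and $\ka_p$ are large enough. Thus
\begin{equation}\label{deep}
V_\ka\ot U\cong\bigoplus_{\bk}V_{\ka+\bk}^{\oplus U[\bk]}
\end{equation}
for deep $\ka$. For any $\ka$, only summands $V_{\ka+\bk}$ with
$U[\bk]\ne0$ occur.

The formula $\delta(L)=TLT^{-1}$ makes $\cL$ a left comodule algebra. For
any left comodule $A$ the space $\Hom(U,W)\ot A$ carries the coaction
\begin{equation}\label{coact}
Y\mapsto T_W^{-1}\delta(Y)T_U .
\end{equation}
Its coinvariants are called {\em covariant matrices} and form a space
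$\{U,W\}_A$. Give $U$ and $W\ot A$ the coactions $y\mapsto T_U^{-1}y$ and
$y\mapsto T_W^{-1}\delta(y)$. Then $\{U,W\}_A$ is the space of comodule
maps $U\to W\ot A$. It is an exact functor of $A$, by cosemisimplicity.

Define covariant matrices in $\End(V^{\ot m})\ot\cL$ by
$$
X_1=L_1,\qquad X_{a+1}=R_aX_aR_a-\hbar R_a .
$$
Relation (\ref{RE}) says that $X_1X_2=X_2X_1$. By the braid relation $R_a$
commutes with $X_b$ for $b\ne a,a+1$, and it follows that all $X_a$
commute. So $x_a\mapsto X_a$ gives a representation of the affine Hecke
algebra $\HH_m=\C[x_1,\dots,x_m]\ot H_m$, whose cross relation is
\begin{equation}\label{bern}
R_af=(s_af)R_a+(\hbar-\gamma x_{a+1})\,\frac{f-s_af}{x_a-x_{a+1}} .
\end{equation}
Here $s_a$ exchanges $x_a$ and $x_{a+1}$. Symmetric polynomials are
central in $\HH_m$.

Since $X_{r+1}$ commutes with $X_{r+2}$, the assignment $L\mapsto X_{r+1}$
defines a homomorphism $\Delta_r:\cL\to\End(V^{\ot r})\ot\cL$. Fix a number
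$x_0$ with $\phi(x_0)\ne x_0$. Composing $\Delta_r$ with the character
$L\mapsto x_0\,\id$ gives a representation of $\cL$ on $V^{\ot r}$, in
which $L$ becomes a Jucys-Murphy element of $H_{r+1}$. This element
commutes with $H_r$ and with $T_1\cdots T_{r+1}$. Hence we get
representations
$$
\rho_\ka:\cL\to\End(V_\ka),
$$
and they are comodule maps for the coaction
$b\mapsto T_{V_\ka}^{-1}bT_{V_\ka}$. With this coaction
$\{U,W\}_{\End(V_\ka)}=\Hom_\cT(V_\ka\ot U,V_\ka\ot W)$.

In Young's seminormal form, a box of content $c$ gives our Jucys-Murphy
element the eigenvalue $\phi^c(x_0)$. Put
$$
\mu(\ka)=\bigl(\phi^{\ka_i+1-i}(x_0)\bigr)_{1\le i\le p}
$$
(compare \cite{GSZ}). Then $V_\ka\ot V^{\ot m}$ is a direct sum of joint
eigenspaces of the $\rho_\ka(X_a)$. There is one for each chain
$\ka=\ka^0\subset\dots\subset\ka^m$ in which one box is added at each
step, and it is a copy of $V_{\ka^m}$. If the $a$-th box is added to row
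$i$, then $X_a$ acts by $\mu_i(\ka^{a-1})$. Consequently, for a symmetric
polynomial $f$,
\begin{equation}\label{eig}
f(X)\ \mbox{acts on the $V_{\ka+\bk}$-isotypic part of
$V_\ka\ot V^{\ot m}$ by}\ f\bigl(\mu(\ka)^{\bk}\bigr).
\end{equation}
The points $\mu(\ka)$ with $\ka$ deep are Zariski dense in $\C^p$.

\begin{proposition}\label{interp}
Every $\rho_\ka$ is surjective. For $N\ge\la_1$ put
$\bar\la=(N-\la_p,\dots,N-\la_1)$. If $N\ge d$, then
$$
\textstyle\bigoplus\rho_{\bar\la}:\ \cL_d\to\bigoplus_{|\la|\le d}\End(V_{\bar\la})
$$
is an isomorphism of comodules. In particular, $\cL_d$ has the same
multiplicities as the space of polynomials of degree $\le d$ on $gl(p)$.
\end{proposition}

\begin{proof}
The entries of $X_1\cdots X_j$ span $\cL_j/\cL_{j-1}$. This follows by
induction on $j$, because $X_{j+1}\equiv R_j\cdots R_1L_1R_1\cdots R_j$
modulo constants and the braiding $R_j\cdots R_1$ is closed. The matrix
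$X_1\cdots X_j$ commutes with $H_j$, so its entries span a space of
dimension at most
$\dim\End_{H_j}(V^{\ot j})=\sum_{|\la|=j}(\dim V_\la)^2$. Since
$V_{\bar\la}\cong V_{(N^p)}\ot V_\la^*$, it remains to prove surjectivity.

Let $|\la|=j$ and put $C_\la=\prod_{a\le j}(X_a-\phi^N(x_0))\,\pi_\la$. Let
$|\tau|\le j$ and $\tau_1\le N$. A constituent $V_\eta$ of
$V_{\bar\tau}\ot V_\la$ has $|\eta|\ge pN$, so either $\eta_1>N$ or
$\eta=(N^p)$. In the first case $\eta/\bar\tau$ contains a box of content
$N$, and $C_\la$ acts on $V_\eta$ by zero. The second case occurs only for
$\tau=\la$, and then exactly once. There $C_\la$ acts by a non-zero scalar.

Hence $\rho_{\bar\tau}(C_\la)=0$ for $\tau\ne\la$, while
$\rho_{\bar\la}(C_\la)$ is a non-zero multiple of the projector onto the
line $V_{(N^p)}\subset V_{\bar\la}\ot V_\la$. The vector and the covector
defining this projector are non-degenerate tensors, by Schur's lemma. So
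the images of the entries of $C_\la$ span $\End(V_{\bar\la})$. This proves
that $\rho_{\bar\la}$ is onto. The map in the statement is then onto by
descending induction on $|\la|$.
\end{proof}

\begin{lemma}\label{faith}
If $a\in\cL$ and $\rho_\ka(a)=0$ for deep $\ka$, then $a=0$.
\end{lemma}

\begin{proof}
Let $I\subset\cL_d$ be the space of such elements. It is finite
dimensional, so it is killed by a single $\rho_{\ka}$. Let $a\in I$. The
operator $(\id\ot\rho_\tau)\Delta_r(a)$ is the action of $a$ on
$V_\tau\ot V^{\ot r}$, which is zero for deep $\tau$. Hence the entries of
$\Delta_r(a)$ lie in $I$. Therefore $a$ kills $V_\ka\ot V^{\ot r}$ for all
$r$, and so it kills all $V_\eta$ with $\eta\supset\ka$. Now apply
Proposition \ref{interp} with $N$ large.
\end{proof}

Symmetric polynomials in $X_1,\dots,X_p$ commute with the rank one
projector $\pi_-$. So we may define $\sigma_j\in\cL_j$ by
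$$
\prod_{a=1}^p(u-X_a)\,\pi_-=P(u)\,\pi_-,\qquad
P(u)=\sum_{j=0}^p(-1)^j\sigma_ju^{p-j}.
$$

\begin{theorem}\label{center}
The center $Z$ of $\cL$ equals the algebra of coinvariants, and it is the
polynomial algebra $\C[\sigma_1,\dots,\sigma_p]$. Moreover, $P$ is the only
monic polynomial of degree $p$ over $Z$ with $P(L)=0$. In particular, the
$\sigma_j$ are the coefficients of the CH identity of \cite{GPS,GS1}.
\end{theorem}

\begin{proof}
By Proposition \ref{interp}, an element is central iff it acts by a scalar
in every $V_\ka$. By Schur's lemma this holds iff it is coinvariant.
Formula (\ref{eig}) gives
\begin{equation}\label{HC}
\rho_\ka(P(u))=\prod_i\bigl(u-\mu_i(\ka)\bigr).
\end{equation}
So the $\sigma_j$ are central, and they are algebraically independent by
density. By Proposition \ref{interp}, $\dim(Z\cap\cL_d)$ is the number of
partitions of size $\le d$. This is also the number of monomials in the
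$\sigma_j$ of degree $\le d$, where $\deg\sigma_j=j$. Hence the $\sigma_j$
generate $Z$. For deep $\ka$ the minimal polynomial of $\rho_\ka(L)$ is
(\ref{HC}), and the last assertion follows from Lemma \ref{faith}.
\end{proof}

We identify $Z$ with the symmetric polynomials in $\mu_1,\dots,\mu_p$ by
$\sigma_j=e_j(\mu)$, where $e_j$ is the elementary symmetric polynomial. A
point $\mu\in\C^p$ gives a one-dimensional $Z$-module $\C_\mu$ and the
{\em quantum orbit} $A_\mu=\cL\ot_Z\C_\mu$. No condition is imposed on
$\mu$. By exactness, $\{U,W\}_{A_\mu}=\{U,W\}_\cL\ot_Z\C_\mu$.

\section{Higher Cayley-Hamilton identities}

Define monic polynomials $P_a(u)$ of degree $p$, with coefficients in
$Z[x_1,\dots,x_{a-1}]$, by
$$
P_1=P,\qquad
P_{a+1}(u)=\bigl(u-\phi(x_a)\bigr)\,\frac{P_a(u)-P_a(x_a)}{u-x_a}.
$$

\begin{theorem}\label{CH}
{\bf i)} After the substitution $x_b=X_b$ we have $P_a(X_a)=0$ and
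$\Delta_m(P(u))=P_{m+1}(u)$.

{\bf ii)} Let $|\la|=m$ and let $f$ be a symmetric polynomial in $m$
variables. Then
\begin{equation}\label{hCH}
\prod_{\bk:\ K_{\la\bk}\ne0}\bigl(f(X)-f(\mu^{\bk})\bigr)=0
\qquad\mbox{on}\quad V_\la\ot\cL .
\end{equation}
The left hand side is a polynomial in $f(X)$ whose coefficients are
symmetric in $\mu$, and so lie in $Z$.
\end{theorem}

\begin{proof}
It suffices to check the identities after applying $\rho_\ka$. Consider
the eigenspace of a chain $\ka^0\subset\dots\subset\ka^m$. On it $X_a$ is
a coordinate of $\mu(\ka^{a-1})$, and $\mu(\ka^a)$ is obtained by applying
$\phi$ to that coordinate. By (\ref{HC}) and induction, the roots of $P_a$
on this space are the coordinates of $\mu(\ka^{a-1})$. This proves i).
Assertion ii) follows from (\ref{eig}), because $V_\ka\ot V_\la$ contains
$V_{\ka+\bk}$ only if $K_{\la\bk}\ne0$.
\end{proof}

Let $\pi_+=\pi_{(m)}$ be the symmetrizer, and let $L_+=\pi_+L_1\pi_+$ be
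the extension of $L$ proposed in \cite[Section 5]{GS1}. Put
$l_q=q^{l-1}+q^{l-3}+\dots+q^{1-l}$.

\begin{corollary}\label{sym}
On $V_{(m)}\ot\cL$ we have $\prod_{\bk}(m_qL_+-\theta_{\bk})=0$. The
product is over all $\bk\in\Z^p_{\ge0}$ with sum $|\bk|=m$, and
$$
\theta_{\bk}=\sum_{i=1}^pq^{k_i-m}(k_i)_q\,\mu_i+
\hbar\sum_{i=2}^pq^{k_1+\dots+k_i-m}(k_i)_q\,(k_1+\dots+k_{i-1})_q .
$$
\end{corollary}

Up to the normalization of $L_+$, this is Conjecture 19 of \cite{GS2}.

\medskip
\begin{proof}
On $V_{(m)}\ot\cL$ we have $\pi_+X_{a+1}\pi_+=\phi(\pi_+X_a\pi_+)$, so
$e_1(X)=\sum_{j<m}\phi^j(L_+)$ there. Take $f=e_1$ in (\ref{hCH}) and use
$$
\sum_{j=0}^{m-1}\phi^j(y)-e_1(\mu^{\bk})=q^{m-1}(m_q\,y-\theta_{\bk}).
$$
For $q\ne1$ this identity follows from
$\sum_{j<l}\phi^j(y)=lo+q^{l-1}l_q(y-o)$ and
$m_q=\sum_iq^{2(k_1+\dots+k_{i-1})+k_i-m}(k_i)_q$. For $q=1$ it follows by
continuity.
\end{proof}

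\section{Covariant matrices and multiplicities}

Put $\cE_m=\{V^{\ot m},V^{\ot m}\}_\cL$. By Proposition \ref{interp} and
exactness, $\rho_\ka$ induces a surjection
\begin{equation}\label{spec}
\{U,W\}_\cL\ot_Z\C_{\mu(\ka)}\longrightarrow
\Hom_\cT(V_\ka\ot U,V_\ka\ot W).
\end{equation}
For deep $\ka$ the target has dimension $\sum_\bk U[\bk]W[\bk]$, by
(\ref{deep}).

\begin{proposition}\label{FFT}
The map $Z\ot\HH_m\to\cE_m$ is surjective. In particular, symmetric
polynomials in the $X_a$ are central in $\cE_m$.
\end{proposition}

\begin{proof}
Let $\cE'_m$ be the image. We use the quantum trace
$\Tr_RY=\Tr({\cal C}Y)$, see \cite{GPS,H}. The matrix ${\cal C}$ is
invertible, $\Tr_{R(2)}R_1=\id$, and $\Tr_R(TYT^{-1})=\Tr_RY$ if the
entries of $Y$ commute with those of $T$. So the trace over the last
tensor factor preserves covariance.

This trace maps $\cE'_{l+1}$ into $\cE'_l$. Indeed, (\ref{bern}) and the
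equality $H_{l+1}=H_l+H_lR_lH_l$ give
$\HH_{l+1}=\HH_lR_l\HH_l+\sum_j\HH_lx_{l+1}^j$. For $a,b\in\cE'_l$ the
trace of $aR_lb$ is $ab$, and the trace of $aX_{l+1}^j$ is
$a\,\Delta_l(\Tr_RL^j)$. The element $\Tr_RL^j$ is coinvariant, so it lies
in $Z$. Finally, $\Delta_l(Z)\subset\cE'_l$ by Theorem \ref{CH} i).

Now let $W=V^{\ot m}$ and $U=V^{\ot d}$. Give $B=\End(U)^*$ the coaction
for which the tautological matrix $G\in\End(U)\ot B$ is covariant. The
substitution $G\mapsto X_1\cdots X_d$ is a comodule map $B\to\cL$, and the
images of these maps for all $d$ span $\cL$. So $\cE_m$ is spanned by the
images of the spaces $\{W,W\}_B$. Let $\beta:W\ot U\to U\ot W$ be the
braiding, and consider
$$
\Hom_\cT(U\ot W,W\ot U)\to\{W,W\}_B,\qquad
g\mapsto\Tr_{R(m+1,\dots,m+d)}\bigl(g\,(G\ot\id)\,\beta\bigr).
$$
This map is injective, since the entries of $G$ are linearly independent,
$\beta$ is closed and ${\cal C}$ is invertible. The dimension of either
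space is the multiplicity of the trivial corepresentation in
$W^*\ot W\ot U^*\ot U$, so the map is bijective. Thus $\cE_m$ is spanned by
partial traces of the matrices $gX_1\cdots X_d\,\beta\in\cE'_{m+d}$.
\end{proof}

Consider the commutative algebra
$$
F=Z[x_1,\dots,x_m]\big/\bigl(P_1(x_1),\dots,P_m(x_m)\bigr).
$$
It is a free $Z$-module of rank $p^m$. For $\mu\in\C^p$ and a multiset
$\nu$ of $m$ numbers, let $F(\mu,\nu)$ be the quotient of $F\ot_Z\C_\mu$ by
the relations $e_j(x)=e_j(\nu)$, $1\le j\le m$. We call $\sum_ik_i^2$ the
{\em norm} of $\bk$. A weight $\bk\in\Z^p_{\ge0}$ is {\em $\mu$-minimal}
if it has the least norm among all $\bl\in\Z_{\ge0}^p$ with
$\mu^{\bl}=\mu^{\bk}$. Let $\cB(\bk)$ be the set of $m!/\prod k_i!$
monomials defined in the Appendix, and let $f^\la$ be the number of standard
tableaux of shape $\la$.

\begin{proposition}\label{key}
{\bf i)} The map $f\mapsto f(X)\pi_+$ identifies $F$ with
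$\cE_m\pi_+=\{V_{(m)},V^{\ot m}\}_\cL$. This left $\cE_m$-module is
faithful.

{\bf ii)} Let $\bk$ be $\mu$-minimal and $|\bk|=m$. Then $\cB(\bk)$ is a
basis of $F(\mu,\mu^\bk)$, and $\dim\pi_\la F(\mu,\mu^{\bk})=K_{\la\bk}$
for every partition $\la$ of $m$.
\end{proposition}

\begin{proof}
i) The map is well defined by Theorem \ref{CH} and onto by Proposition
\ref{FFT}. For deep $\ka$, (\ref{spec}) maps $F\ot_Z\C_{\mu(\ka)}$ onto
$\Hom_\cT(V_\ka\ot V_{(m)},V_\ka\ot V^{\ot m})$. Both spaces have dimension
$p^m$. So an element of the kernel vanishes at all these points $\mu(\ka)$,
and hence is zero. By (\ref{deep}), the images of the morphisms in this Hom
space span $V_\ka\ot V^{\ot m}$. Faithfulness now follows from Lemma
\ref{faith}.

ii) By i), $F(\mu,\mu^\bk)=\C[x]/J$, where the ideal $J$ is stable under
the operators
\begin{equation}\label{DL}
R_a\cdot f=q\,s_af+(\hbar-\gamma x_{a+1})\,\frac{f-s_af}{x_a-x_{a+1}} .
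\end{equation}
Let $Q_s(u)=\prod_{a\le s}(u-x_a)$. For a multiset $\nu$ write
$[\nu](u)=\prod_{c\in\nu}(u-c)$. On each joint eigenspace in
$V_\ka\ot V^{\ot m}$, the eigenvalues of $X_1,\dots,X_s$ form a
submultiset of $\mu(\ka)^{(s^p)}$. So the remainder of $[\mu^{(s^p)}]$ on
division by $Q_s$ vanishes in $\cE_m$, hence in $F$. Modulo $J$, the
polynomial $Q_s$ also divides $Q_m=[\mu^\bk]$. By B\'ezout's identity it
divides the greatest common divisor of these two numerical polynomials. We
claim that
\begin{equation}\label{gcd}
\gcd\bigl([\mu^{(s^p)}],[\mu^\bk]\bigr)=[\mu^{\bl}],\qquad l_i=\min(k_i,s).
\end{equation}

Compare the multiplicities of a root $c$. Suppose first that $\phi(c)=c$.
By minimality, the $k_i$ with $\mu_i=c$ differ by at most one. So they are
all $\le s$ or all $\ge s$, which gives the claim at $c$.

Suppose now that $\phi(c)\ne c$, and consider the indices $i$ such that
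$c=\phi^{d_i}(\mu_i)$ with $d_i\ge0$. We must show that one of the sets
$\{i:d_i<s\}$ and $\{i:d_i<k_i\}$ contains the other. If not, there are
$i,j$ with $k_j\le d_j<s\le d_i<k_i$. Put $d=d_i-d_j>0$. Then
$\mu_j=\phi^d(\mu_i)$ and $k_i>k_j+d$. Replacing $(k_i,k_j)$ by
$(k_j+d,k_i-d)$ preserves $\mu^\bk$ and changes the norm by
$2d(k_j+d-k_i)<0$. This contradiction proves (\ref{gcd}).

Lemma \ref{tan} of the Appendix now shows that $\cB(\bk)$ spans
$F(\mu,\mu^\bk)$. Therefore
\begin{equation}\label{upper}
\sum_\la f^\la\dim\pi_\la F(\mu,\mu^\bk)\le\frac{m!}{\prod k_i!}
=\sum_\la f^\la K_{\la\bk}.
\end{equation}
Keep $\bk$ fixed and let $\mu$ vary. The spaces $\pi_\la F(\mu,\mu^\bk)$
are the fibers of a finitely generated module over
$\C[\mu_1,\dots,\mu_p]$. At $\mu=\mu(\ka)$ with $\ka$ deep, the fiber maps
onto $\Hom_\cT(V_{\ka+\bk},V_\ka\ot V_\la)$, which has dimension
$K_{\la\bk}$. By density and upper semicontinuity, every fiber has
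dimension at least $K_{\la\bk}$. Together with (\ref{upper}) this proves
ii).
\end{proof}

The next statement extends Kostant's separation of variables \cite{K1} to
$\cL$. For standard quantum matrices see \cite{AY}.

\begin{proposition}\label{free}
$\{U,W\}_\cL$ is a finitely generated projective $Z$-module of rank
$\sum_\bk U[\bk]W[\bk]$. Hence (\ref{spec}) is bijective for deep $\ka$.
\end{proposition}

\begin{proof}
Let $\om=(r^p)$, $m=pr$ and
$S=\{V^{\ot m},V_\om\}_\cL=\pi_\om\cE_m$. Let $I\subset F$ be the ideal
generated by the elements $e_j(x)-e_j(\mu^\om)$, where $e_j(\mu^\om)\in Z$.
These elements are central in $\cE_m$, and they kill $\pi_\om$ by
(\ref{hCH}). So every $Y\in S$ vanishes on $I$. The weight $\om$ is
$\mu$-minimal for every $\mu$. By Proposition \ref{key} and Nakayama's
lemma, $\cB(\om)$ generates $F/I$ over $Z$. As $F$ is faithful, we get an
injective $Z$-linear map
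\begin{equation}\label{inj}
S\to\bigoplus_{b\in\cB(\om)}\pi_\om F,\qquad Y\mapsto\bigl(Yb(X)\pi_+\bigr)_b .
\end{equation}
It sends $\{V^{\ot m},V_\om\}_{\cL_d}$ into
$\bigoplus_b\{V_{(m)},V_\om\}_{\cL_{d+\deg b}}$.

By Proposition \ref{interp} the dimensions of these spaces are classical.
The graded multiplicity of the $GL(p)$-module of highest weight $\la-\om$
in $\C[gl(p)]$ is $h(t)K_{\la\om}(t)$, see \cite{K1,He} and
\cite[III.6]{Ma}. Here $h(t)=\prod_{j=1}^p(1-t^j)^{-1}$ and
$K_{\la\om}(t)$ is the Kostka-Foulkes polynomial. Also
$K_{(m)\om}(t)=t^{n(\om)}$, where $n(\om)=\sum_i(i-1)\om_i$. So the
associated graded spaces of the two sides have the Hilbert series
$$
h(t)\sum_\la f^\la K_{\la\om}(t)\qquad\mbox{and}\qquad
h(t)\,t^{n(\om)}\sum_{b\in\cB(\om)}t^{-\deg b}.
$$
They are equal by (\ref{GPf}). Hence (\ref{inj}) is bijective.

The module $\pi_\om F$ is a summand of $F$, so it is projective. By the
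proof of Proposition \ref{key} i), its fiber at a deep $\mu(\ka)$ is
one-dimensional. Thus $S=\bigoplus_\la\{V_\la,V_\om\}_\cL^{\oplus f^\la}$
is projective of rank $\sum f^\la K_{\la\om}$. By (\ref{spec}) the rank of
$\{V_\la,V_\om\}_\cL$ is at least $K_{\la\om}$, so it equals $K_{\la\om}$.

Now $\{V_\la,V_\om\}_\cL$ is the multiplicity space of $V_{\la-\om}$ in
$\cL$, and $K_{\la\om}=V_{\la-\om}[0]$. Every simple constituent of $\cL$ has
this form for some $r$. Decomposing $\cL$ into isotypic parts, we see that
$\{U,W\}_\cL$ is projective of rank $(W^*\ot U)[0]$, as required.
\end{proof}

By (\ref{hCH}), the symmetric polynomials in the $X_a$ act on
$V_\la\ot A_\mu$ through a finite dimensional commutative algebra. Hence
\begin{equation}\label{dec}
V_\la\ot A_\mu=\bigoplus_\nu M_\la(\mu,\nu),
\end{equation}
where $\nu$ runs over multisets of size $m$ and the operators
$y_j=e_j(X)-e_j(\nu)$ are nilpotent on $M_\la(\mu,\nu)$. The projectors
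onto the summands are symmetric polynomials in the $X_a$.

\begin{corollary}\label{mult}
A simple corepresentation $U$ occurs in $M_\la(\mu,\nu)$ with multiplicity
$\sum_{\bk:\ \mu^\bk=\nu}K_{\la\bk}\,U[\bk]$.
\end{corollary}

\begin{proof}
Let $f$ be symmetric. The characteristic polynomial of $f(X)$ on the
projective $Z$-module $\{U,V_\la\}_\cL$ is
$\prod_\bk(u-f(\mu^\bk))^{K_{\la\bk}U[\bk]}$. Indeed, this is true at the
points $\mu(\ka)$ with $\ka$ deep, by Proposition \ref{free} and
(\ref{eig}). Specialize at the given $\mu$, and choose $f$ separating the
finitely many multisets involved.
\end{proof}

\section{Basic and derived bundles over arbitrary orbits}

For a partition $\la$ of $m$ and a multiset $\nu$ of $m$ numbers, define
the right $A_\mu$-module
$$
E_\la(\mu,\nu)=(V_\la\ot A_\mu)\Big/\sum_{j=1}^m
\bigl(e_j(X)-e_j(\nu)\bigr)(V_\la\ot A_\mu).
$$
For $m=1$ this is the cokernel of $L-\nu$ studied in \cite{GS1}.

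\begin{theorem}\label{main}
Let $\mu\in\C^p$ be arbitrary, and put
$\cW=\{\bk:\ K_{\la\bk}\ne0,\ \mu^\bk=\nu\}$.
\begin{enumerate}
\item[{\bf i)}] $E_\la(\mu,\nu)\ne0$ iff $\cW$ is non-empty.
\item[{\bf ii)}] If $\cW=\{\bk\}$, then $E_\la(\mu,\nu)$ is projective. It
is isomorphic to the image of the projector
\begin{equation}\label{proj}
\Pi=\prod_{\bl\ne\bk,\ K_{\la\bl}\ne0}
\frac{f(X)-f(\mu^{\bl})}{f(\nu)-f(\mu^{\bl})}
\end{equation}
on $V_\la\ot A_\mu$, where $f$ is any symmetric polynomial for which the
denominators are non-zero. Every simple $U$ occurs in it with multiplicity
$K_{\la\bk}\,U[\bk]$.
\item[{\bf iii)}] If $\cW$ has two or more elements, then $E_\la(\mu,\nu)$
is not projective.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For $m=1$ the size of $\cW$ is the multiplicity of $\nu$ as a root of the
CH polynomial. If the roots are distinct, (\ref{proj}) with $f=x_1$ is the
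projector of \cite{GS1}. The multiplicities in ii) are those of
$K_{\la\bk}$ copies of the classical line bundle of weight $\bk$. This is
flatness in a form that also makes sense for non-quasiclassical $R$. For
an example of iii) with distinct roots, take $p=2$,
$\mu_2=\phi(\mu_1)\ne\mu_1$, $\la=(2)$ and $\nu=\{\mu_1,\mu_2\}$. Then
$\cW=\{(2,0),(1,1)\}$.
\end{remark}

\begin{proof}
Write $E=E_\la(\mu,\nu)$ and $M=M_\la(\mu,\nu)$. On each summand of
(\ref{dec}) other than $M$, some $y_j$ is invertible. Hence
$E=M/\sum_jy_jM$. The $y_j$ commute and are nilpotent on $M$, so $E\ne0$
iff $M\ne0$. Corollary \ref{mult} gives i).

Let $\cW=\{\bk\}$. By (\ref{hCH}) we have $(f(X)-f(\nu))\Pi=0$. It follows
that $\Pi$ is the projector onto $M$ and that $f(X)=f(\nu)$ on $M$. For any
symmetric $g$ and small $\varepsilon$, the same applies to
$f+\varepsilon g$. Hence $g(X)=g(\nu)$ on $M$. Thus $E=M$, and Corollary
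\ref{mult} completes the proof of ii).

Suppose now that $\cW$ is non-empty and $E$ is projective. The module $E$
is the cokernel of the covariant matrix
$$
Y=(y_1,\dots,y_m):\ (V_\la\ot A_\mu)^{\oplus m}\to V_\la\ot A_\mu .
$$
The image of $Y$ is then a direct summand, hence projective. So there is a
matrix $Y'$ over $A_\mu$ with $YY'Y=Y$. The map $Y'\mapsto YY'Y$ commutes
with the coaction (\ref{coact}). Projecting $Y'$ to the coinvariants, we
may assume that it is covariant. Its components $Y'_j$ then commute with
all symmetric polynomials in the $X_a$, by Proposition \ref{FFT}. Therefore
$\epsilon=\sum_jy_jY'_j$ preserves $M$ and is nilpotent on it. But
$\epsilon y_j=y_j$ for all $j$. So all $y_j$ vanish on $M$, and $E=M$.

Compare the multiplicities of $V_{(m)}$ in these two comodules. In $M$ it
is $\sum_{\bk\in\cW}K_{\la\bk}$, by Corollary \ref{mult}. By exactness and
Proposition \ref{key}, in $E$ it is
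$$
\dim\pi_\la F(\mu,\nu)=K_{\la\bl},
$$
where $\bl$ is any $\mu$-minimal weight with $\mu^\bl=\nu$. These numbers
are equal only if $\cW=\{\bl\}$. This proves iii).
\end{proof}

\begin{remark}\rm
The simple root criterion fails for non-even symmetries. Take $q=\hbar=1$
and the super-flip on $\C^{1|1}$, and write
$L=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then
$b^2=c^2=0$ and $bc+cb=s$, where $s=d-a$. The elements $s$ and $sa-bc$ are
central. The quotient by $s=-1$, $sa-bc=0$ is ${\rm Mat}_2(\C)$, and over it
$L^2=0\ne L$. So $0$ is a double root, but every module is projective.
\end{remark}

\section{Classification of covariant bundles}

A {\em covariant bundle} over $A_\mu$ is the image of an idempotent in
some $\{U,U\}_{A_\mu}$. Morphisms are $A_\mu$-linear comodule maps. Any
finitely generated projective module with a compatible coaction is of this
form: it is the cokernel of a covariant matrix $Y$, and with a covariant
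$Y'$ as above it is isomorphic to the image of $\id-YY'$. The spaces of
morphisms are finite dimensional by Proposition \ref{free}, so the
Krull-Schmidt theorem holds.

Replacing $U$ by $U\ot V_{(r^p)}$, $r\in\Z$, is an equivalence which does
not change the underlying module. We call it a {\em twist}. After a twist,
every indecomposable bundle is a summand of some $V^{\ot m}\ot A_\mu$. It
is then given by a primitive idempotent of
$\cE_m(\mu)=\cE_m\ot_Z\C_\mu$.

Let $\bk\in\Z^p_{\ge0}$ with $|\bk|=m$. The algebra
$\HH_{k_1}\ot\dots\ot\HH_{k_p}$ has a character in which $R_a\mapsto q$ and
the variables of the $i$-th factor take the values
$\mu_i,\phi(\mu_i),\dots,\phi^{k_i-1}(\mu_i)$. Let $I(\mu,\bk)$ be the
induced $\HH_m$-module, with $Z$ acting through $\mu$. It depends
polynomially on $\mu$. For deep $\ka$,
\begin{equation}\label{skew}
I(\mu(\ka),\bk)\cong\Hom_\cT(V_{\ka+\bk},V_\ka\ot V^{\ot m}).
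\end{equation}
Indeed, the right hand side is the simple seminormal module of the skew
shape $(\ka+\bk)/\ka$, whose rows are disconnected. It has the same
dimension as the left hand side, and the tableau filled row by row spans
the inducing character. By (\ref{skew}) and density, the kernel of
$Z\ot\HH_m\to\cE_m$ kills every $I(\mu,\bk)$. So $I(\mu,\bk)$ is an
$\cE_m(\mu)$-module for every $\mu$.

For the image $B$ of an idempotent $e\in\cE_m(\mu)$ define the
{\em character}
$$
\ch B=\sum_\bk\tr\bigl(e\,|\,I(\mu,\bk)\bigr)\,z^\bk,\qquad
z^\bk=z_1^{k_1}\cdots z_p^{k_p}.
$$
For $Y\in\cE_m$ we have
\begin{align*}
\tr\bigl(Y\ot\pi_-\,|\,I(\mu,\bk)\bigr)&=\tr\bigl(Y\,|\,I(\mu,\bk-(1^p))\bigr),\\
\tr\bigl(Y\,|\,\{U,V^{\ot m}\}_{A_\mu}\bigr)&=
\sum_\bk U[\bk]\,\tr\bigl(Y\,|\,I(\mu,\bk)\bigr),
\end{align*}
where $I(\mu,\bl)=0$ if some $l_i<0$. Both identities are polynomial in
$\mu$, and they hold at deep $\mu(\ka)$ by (\ref{skew}) and Proposition
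\ref{free}. The first says that the twist by $V_{(1^p)}$ multiplies the
character by $z_1\cdots z_p$. So the character extends to all covariant
bundles, additively and compatibly with twists. The second says that if
$\ch B=\sum c_\bk z^\bk$, then a simple $U$ occurs in $B$ with the classical
multiplicity $\sum c_\bk U[\bk]$.

We call $B$ a {\em line bundle of weight $\bk$} if $\ch B=z^\bk$. We call
$\bk\in\Z^p$ {\em admissible} if
$$
k_i-k_j\le d\quad\mbox{whenever}\quad\mu_j=\phi^d(\mu_i),\ d\ge0 .
$$
Recall that $W_\mu\subset S_p$ is the stabilizer of $\mu$. It fixes every
admissible weight.

\begin{theorem}\label{class}
Let $\mu\in\C^p$ be arbitrary.
\begin{enumerate}
\item[{\bf i)}] The indecomposable covariant bundles $B(\bk)$ are labelled
by the $W_\mu$-orbits in $\Z^p$. A covariant bundle is determined by its
character, and the character identifies the Grothendieck group with
$\Z[z_1^{\pm1},\dots,z_p^{\pm1}]^{W_\mu}$.
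\item[{\bf ii)}] A line bundle of weight $\bk$ exists iff $\bk$ is
admissible. It is then isomorphic to $B(\bk)$.
\item[{\bf iii)}] The module in Theorem \ref{main} ii) is a sum of
$K_{\la\bk}$ copies of the line bundle $B(\bk)$. Conversely, let
$\bk\in\Z^p_{\ge0}$ be admissible and let $\la$ be its decreasing
rearrangement. Then $B(\bk)\cong E_\la(\mu,\mu^\bk)$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
If the roots are distinct, the group in i) is the $GL(p)$-equivariant
$K^0$ of the flag variety. Every covariant bundle is a sum of line bundles
iff $\mu_j\ne\phi^d(\mu_i)$ for all $i\ne j$ and $d\ge0$.
\end{remark}

For the proof, consider two kinds of {\em moves} on weights in
$\Z^p_{\ge0}$. Each changes two coordinates $i\ne j$.
\begin{enumerate}
\item[(a)] If $\mu_j=\phi^d(\mu_i)\ne\mu_i$ and $0<d\le k_i<k_j+d$,
replace $(k_i,k_j)$ by $(k_j+d,k_i-d)$.
\item[(b)] If $\mu_i=\mu_j=o$ and $k_i\ge k_j>0$, replace $(k_i,k_j)$ by
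$(k_i+1,k_j-1)$.
\end{enumerate}
Moves strictly increase the norm. Write $\bl\preceq\bk$ if $\bk$ is
obtained from $\bl$ by moves and elements of $W_\mu$.

\begin{lemma}\label{zel}
There are pairwise non-isomorphic simple $\HH_m$-modules $D(\bk)$, one for
each $W_\mu$-orbit of weights $\bk\in\Z_{\ge0}^p$ with $|\bk|=m$, with the
following property. The composition factors of $I(\mu,\bl)$ are exactly
the $D(\bk)$ with $\bl\preceq\bk$, and $D(\bl)$ occurs once.
\end{lemma}

\begin{proof}
Suppose first that all $\mu_i$ lie in one infinite orbit of $\phi$. View
the strings in (\ref{string}) as segments. Two weights give the same
multisegment iff they are $W_\mu$-conjugate, and (a) replaces two linked
segments by their union and intersection. The statement is then
Zelevinsky's theorem on the composition factors of a product of segments
\cite[Theorem 7.1]{Ze}. For arbitrary $q$ not a root of unity see
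\cite[Section 2]{LNT}, where the invertible generators are our $x_a-o$. For
$q=1$ see \cite{Lu,Su}.

Suppose next that all $\mu_i=o$. Since $x_{a+1}-o=R_a(x_a-o)R_a$, all $x_a$
act on $I(\mu,\bl)$ by $o$. The statement is then Young's rule for $H_m$,
since the moves (b) generate the dominance order.

In general, the composition factors of an induced module do not depend on
the order of the segments. For generic $\mu$ this is part of the theory
just quoted, and it extends to all $\mu$ because traces are polynomial in
$\mu$. So we may group the segments by orbits of $\phi$. Let $D_1$ and $D_2$
be simple modules over $\HH_j$ and $\HH_{m-j}$. Suppose that the eigenvalues
of the $x_a$ lie in an orbit $O$ on $D_1$ and outside $O$ on $D_2$. It
suffices to show that the module induced from $D_1\ot D_2$ is simple and
determines $D_1$ and $D_2$.

In that module $1\ot D_1\ot D_2$ is exactly the sum of the generalized
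eigenspaces on which $x_1,\dots,x_j$ have eigenvalues in $O$. By
(\ref{bern}), the elements
$\Phi_a=R_a(x_a-x_{a+1})-(\hbar-\gamma x_{a+1})$ satisfy
$$
\Phi_af=(s_af)\Phi_a,\qquad
\Phi_a^2=q^{-2}\bigl(x_{a+1}-\phi(x_a)\bigr)\bigl(x_a-\phi(x_{a+1})\bigr).
$$
So $\Phi_a$ is injective on a generalized eigenspace where exactly one of
$x_a,x_{a+1}$ has its eigenvalue in $O$, and it exchanges the two
eigenvalues. Hence every non-zero submodule meets $1\ot D_1\ot D_2$. It
then contains this subspace, and so is the whole module.
\end{proof}

\noindent{\bf Proof of Theorem \ref{class}}\quad
Let $Y\in\cE_m$. Its characteristic polynomial on the free $Z$-module $F$
annihilates $Y$, since $F$ is faithful. At $\mu$ it specializes to the
characteristic polynomial of $Y$ on $\bigoplus_\bk I(\mu,\bk)$, by
(\ref{skew}) and density. So an element of $\cE_m(\mu)$ which kills all
$I(\mu,\bk)$ is nilpotent. It follows that every simple
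$\cE_m(\mu)$-module is a composition factor of some $I(\mu,\bk)$. By
Proposition \ref{FFT}, $\cE_m(\mu)$ is a quotient of $\HH_m$. Its simple
modules are therefore exactly the $D(\bk)$.

Let $B(\bk)$ be the image of a primitive idempotent belonging to $D(\bk)$.
Then
\begin{equation}\label{chB}
\ch B(\bk)=\sum_{\bl\preceq\bk}\,[I(\mu,\bl):D(\bk)]\,z^\bl ,
\end{equation}
and all these coefficients are positive. This is the orbit sum of $z^\bk$
under $W_\mu$ plus orbit sums of smaller norm. So these characters form a
basis of the degree $m$ part of $\Z[z_1,\dots,z_p]^{W_\mu}$. Twisting gives
i).

A line bundle is indecomposable. By (\ref{chB}), $B(\bk)$ is a line bundle
iff $\bk$ is fixed by $W_\mu$ and is not the result of a move. The result
of a move is never admissible. Conversely, let $\bk\in\Z^p_{\ge0}$ be fixed
by $W_\mu$ and not admissible. Then $k_i-k_j>d>0$ and
$\mu_j=\phi^d(\mu_i)\ne\mu_i$ for some $i,j,d$. So $\bk$ is obtained by the
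move (a) from the weight with coordinates $(k_j+d,k_i-d)$. Since
admissibility is preserved by twists, this proves ii).

Symmetric polynomials act on $I(\mu,\bk)$ through $\mu^\bk$, and
$\dim\pi_\la I(\mu,\bk)=K_{\la\bk}$ by Young's rule. Hence
$\ch M_\la(\mu,\nu)=\sum_{\bk\in\cW}K_{\la\bk}z^\bk$. If $\cW=\{\bk\}$,
then by (\ref{chB}) every indecomposable summand is $B(\bk)$ and has
character $z^\bk$. This is the first half of iii).

Finally, let $\bk$ be admissible. The norm of a weight of $V_\la$ is at most
that of $\bk$. So it suffices to show that $\bk$ is the only $\mu$-minimal
weight with the multiset $\mu^\bk$, for then $\cW=\{\bk\}$. The orbits of
$\phi$ can be treated separately. At the fixed point the $k_i$ are all
equal, which is the only way to minimize the norm with a given sum. On an
infinite orbit write $\mu_i=\phi^{a_i}(c)$ and $b_i=a_i+k_i$. The multiset
$\mu^\bk$ determines the multiset of the $b_i$, and admissibility says that
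$a_i\le a_j$ implies $b_i\le b_j$. By the rearrangement inequality, every
other arrangement of the $b_i$ makes $\sum(b_i-a_i)^2$ strictly larger.
\hfill$\Box$

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\eta$ be a partition of $m$ with $\ell$ non-zero parts. Let
$\eta^{(i)}$ be obtained by subtracting $1$ from $\eta_i$ and reordering.
Define sets of monomials by $\cB(\emptyset)=\{1\}$ and
$$
\cB(\eta)=\bigcup_{i=1}^{\ell}\,
\bigl\{x_1^{i-1}\,b(x_2,\dots,x_m):\ b\in\cB(\eta^{(i)})\bigr\}.
$$
For a weight $\bk$ put $\cB(\bk)=\cB(\eta)$, where $\eta$ is its decreasing
rearrangement. This is the monomial basis of Garsia and Procesi. It has
$m!/\prod\eta_i!$ elements, and by \cite{GP}
\begin{equation}\label{GPf}
\sum_{b\in\cB(\eta)}t^{\deg b}=t^{n(\eta)}\sum_\la f^\la K_{\la\eta}(t^{-1}).
\end{equation}

\begin{lemma}\label{tan}
Let $J\subset\C[x_1,\dots,x_m]$ be an ideal stable under the operators
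(\ref{DL}). Suppose that, for each $1\le s\le m$, the polynomial
$\prod_{a\le s}(u-x_a)$ divides modulo $J$ a monic polynomial in $\C[u]$ of
degree $\sum_i\min(\eta_i,s)$. Then $\cB(\eta)$ spans $\C[x]/J$.
\end{lemma}

\begin{proof}
Put $d_s(\eta)=\sum_i\min(\eta_i,s)-s$. Expand the quotient of the two
polynomials at $u=\infty$. The coefficients of the negative powers lie in
$J$. Their leading forms are the complete symmetric polynomials
$h_r(x_1,\dots,x_s)$ with $r>d_s(\eta)$.

We may replace $J$ by its ideal of leading forms, which is stable under
(\ref{DL}) with $\hbar=0$. The case $s=m$ shows that it contains all
symmetric polynomials without constant term. Modulo these,
$h_r(x_1,\dots,x_s)\equiv(-1)^re_r(x_{s+1},\dots,x_m)$. Thus
\begin{equation}\label{Tan}
e_r(x_{s+1},\dots,x_m)\in J\qquad\mbox{for}\quad 0\le s<m,\quad r>d_s(\eta).
\end{equation}
We show by induction on $m$ that $\cB(\eta)$ spans the quotient by any
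ideal which satisfies (\ref{Tan}) and is stable under (\ref{DL}) with
$\hbar=0$.

Fix $s<m$ and write $y=(x_{s+2},\dots,x_m)$. For $r>d_s(\eta)$ the ideal
contains $e_r(y)+x_{s+1}e_{r-1}(y)$. The operators $R_1,\dots,R_s$ commute
with multiplication by polynomials in $y$. Moreover,
$R_a^{-1}\cdot1=q^{-1}$ and $R_a^{-1}\cdot x_{a+1}=qx_a$. Applying
$R_1^{-1}\cdots R_s^{-1}$ we get
\begin{equation}\label{step}
e_r(y)\equiv-q^{2s}x_1\,e_{r-1}(y)\pmod J,\qquad r>d_s(\eta).
\end{equation}
For $s=0$ this gives $(-x_1)^\ell\equiv e_\ell(x_2,\dots,x_m)$. Since
$d_1(\eta)=\ell-1$, we conclude that $x_1^\ell\in J$.

Filter $\C[x]/J$ by the powers of $x_1$. For $1\le i\le\ell$ the $i$-th
subquotient is $\C[x_2,\dots,x_m]/J_i$, where
$$
J_i=\{f:\ x_1^{i-1}f\in J+(x_1^i)\}.
$$
The ideal $J_i$ is stable under $R_2,\dots,R_{m-1}$. It remains to check
(\ref{Tan}) for $J_i$ and $\eta^{(i)}$. That is, we need $e_r(y)\in J_i$
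for $s<m-1$ and $r>d_s(\eta^{(i)})$.

If $r>d_s(\eta)$, this follows from (\ref{step}). The only other
possibility is $\eta_i\le s$ and $r=d_s(\eta)$. In that case (\ref{step})
gives
$$
(-q^{2s}x_1)^{i-1}e_r(y)\equiv e_{r+i-1}(y)\pmod J .
$$
At most $i-1$ parts of $\eta$ exceed $s$, so
$d_{s+1}(\eta)\le d_s(\eta)+i-2<r+i-1$. Hence $e_{r+i-1}(y)\in J$ by
(\ref{Tan}), and $e_r(y)\in J_i$.
\end{proof}

\end{document}
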